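# Pattern-avoiding words index a basis: an elementary proof of the Tsuchioka–Watanabe theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tsuchioka and Watanabe proved that the multiplicities of certain maximal weights of $\widehat{\mathfrak{sl}}_p$-modules count words with no long decreasing subsequence. We give a short proof that uses no crystals, tableaux, character formulas or Robinson–Schensted–Knuth (RSK) correspondence. We attach a vector to every word and show that the vectors of the pattern-avoiding words form a basis of the weight space. An appendix applies the same method to their companion theorem on twisted affine algebras.

## 1. Introduction

We work over $\mathbb C$ and use the notation of [Kac]. Thus $V(\Lambda)$ is the irreducible module of highest weight $\Lambda$. The simple roots $\alpha_i$ and fundamental weights $\Lambda_i$ of $\widehat{\mathfrak{sl}}_p$ are indexed by $\mathbb Z/p\mathbb Z$.

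**Theorem 1** ([TW, Theorem 1.6]). *Let $p\ge2$, $k\ge1$, $0\le s<p$ and $1\le \ell\le\lfloor (p-s)/2\rfloor$. Put $n=2\ell+s$ and*
$$
\Lambda=k\Lambda_0+\Lambda_s,\qquad \beta=\sum_{i=1}^{n-1}\min(i,\ell,n-i)\,\alpha_{i-\ell}.
$$
*Then $\dim V(\Lambda)_{\Lambda-\beta}$ is the number of rearrangements of the word $0^s12\cdots\ell$ (with $s$ zeros) that have no strictly decreasing subsequence of length $k+2$.*

The element $\beta$ is denoted $\lambda^p_{\ell,s}$ in [TW].

### Previous proofs

Tsuchioka [T] computed these multiplicities for $k=1$. Jayne and Misra conjectured the case $s=0$ in [JM1]. They proved it in [JM2] using crystals, lattice paths and RSK, and later treated all dominant maximal weights of $V((k+1)\Lambda_0)$ in [JM3].

The only proof of the full theorem that I know is that of [TW]. It uses the Misra–Miwa crystal, the description of Kleshchev multipartitions in [AKT] (which rests on Littelmann's path model), a bijection with plane partitions, and RSK.

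For $s=0$, a shorter proof can be assembled from the literature:

1. Reduce to a finite-dimensional Lie algebra. This standard device is used for maximal weights in [KLO].
2. Express the multiplicity as a Kostka number, by the tableau formula for characters.
3. Cut and complement the tableaux to get pairs of standard tableaux, as Krishnan and Neville do in [KN, Theorem 2.1].
4. Apply RSK and Schensted's theorem on monotone subsequences.

### What is new

We keep only the first of these steps, and prove it in Lemma 2. The other three, with the theorems behind them, are replaced by a direct argument in the weight space that treats all $s$ at once. Spanning comes from the pigeonhole principle and independence from a greedy colouring. The conclusion is also stronger than Theorem 1: the words themselves index an explicit basis.

Beyond the definitions and the identification of a simple Lie algebra from its Dynkin diagram, we use two textbook facts:

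* the Poincaré–Birkhoff–Witt (PBW) theorem [H, §17.3];
* an integrable highest weight module over a finite-dimensional simple Lie algebra is irreducible, and so is determined by its highest weight [H, §21.4].

The technique has precedents. Baik and Rains [BR] obtained bases of classical invariants indexed by permutations without long monotone subsequences. Decompositions into monotone subsequences replace RSK in the work of Sturmfels and Sullivant [SS] on determinantal ideals. They do so too in Grinberg's work on ideals of the symmetric group algebra [G, Theorem 2.4.1], which is the closest precedent for Steps 3 and 4 below. For $s=0$ our basis is, up to reordering coordinates, part of the Feigin–Fourier–Littelmann basis [FFL]. None of these results is used here.

## 2. Preliminaries

Write $[m]=\{1,\dots,m\}$. We order permutations of $[m]$ lexicographically by their sequences of values. The following observation is used twice.

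> **(L)** Partition $[m]$ into blocks, and let $\pi\ne\sigma$ be permutations with $\pi(C)=\sigma(C)$ for every block $C$. If $\pi$ is increasing on each block, then $\sigma>\pi$. If $\pi$ is decreasing on each block, then $\sigma<\pi$.

Indeed, at the first position where they differ, $\pi$ takes the least (respectively greatest) value still available for that block.

Next let $J$ be a connected proper subdiagram of an affine Dynkin diagram. The Chevalley generators $e_j,f_j$ with $j\in J$ generate the finite-dimensional simple Lie algebra $\mathfrak g_J$ of type $J$. Write $\lambda|_J$ for the restriction of a weight $\lambda$ to its Cartan subalgebra.

**Lemma 2.** *Let $\Lambda$ be dominant integral and let $\beta\in\sum_{j\in J}\mathbb Z_{\ge0}\alpha_j$. Let $v$ be a highest weight vector of weight $\Lambda|_J$ in a finite-dimensional $\mathfrak g_J$-module. Then $V(\Lambda)_{\Lambda-\beta}$ is isomorphic to the $(\Lambda-\beta)|_J$-weight space of $U(\mathfrak g_J)v$.*

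*Proof.* Let $v_\Lambda$ be a highest weight vector of $V(\Lambda)$. The space $V(\Lambda)_{\Lambda-\beta}$ is spanned by the vectors $f_{i_1}\cdots f_{i_r}v_\Lambda$ with $\alpha_{i_1}+\dots+\alpha_{i_r}=\beta$, and this equation forces all the indices to lie in $J$. The $\alpha_j|_J$ with $j\in J$ are linearly independent, so the same vectors span the $(\Lambda-\beta)|_J$-weight space of $U(\mathfrak g_J)v_\Lambda$. Finally, $U(\mathfrak g_J)v_\Lambda\cong U(\mathfrak g_J)v$, since both are integrable highest weight modules of highest weight $\Lambda|_J$. ∎

## 3. Proof of Theorem 1

Put $m=\ell+s$. Call $\pi\in S_m$ **good** if $\pi(1)<\dots<\pi(s)$ and $\pi$ has no decreasing subsequence of length $k+2$.

Given a rearrangement of $0^s12\cdots\ell$, list the positions of its zeros in increasing order, followed by the positions of $1,\dots,\ell$. This is a bijection onto the permutations with $\pi(1)<\dots<\pi(s)$. For $D\subseteq[m]$, the letters in the positions $\pi(D)$ form a strictly decreasing subsequence exactly when $\pi$ is decreasing on $D$. So it suffices to find a basis of the weight space indexed by the good permutations.

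### Step 1. A model for the weight space

Since $n\le p$, the nodes $J=\{1-\ell,\dots,\ell+s-1\}$ form a proper subdiagram of type $A_{n-1}$, containing $0$ and $s$. Identify $\mathfrak g_J$ with $\mathfrak{sl}_n$ so that $\alpha_{i-\ell}=\varepsilon_i-\varepsilon_{i+1}$. In these coordinates, with exponents denoting repetition,
$$
\Lambda|_J=((k+1)^\ell,1^s,0^\ell),\qquad
\beta|_J=(1^\ell,0^s,(-1)^\ell),\qquad
(\Lambda-\beta)|_J=(k^\ell,1^m).
$$

Name the standard basis vectors of $\mathbb C^n$, in order, $a_{s+1},\dots,a_m,b_1,\dots,b_m$. Let $A$ be the span of the $\ell$ vectors $a_i$, and $B$ the span of the $m$ vectors $b_j$. Put
$$
\omega=a_{s+1}\wedge\dots\wedge a_m,\qquad
T={\textstyle\bigwedge}^{m}\mathbb C^n\otimes\big({\textstyle\bigwedge}^{\ell}\mathbb C^n\big)^{\otimes k}.
$$
Then $v=(\omega\wedge b_1\wedge\dots\wedge b_s)\otimes\omega^{\otimes k}\in T$ is a highest weight vector of weight $\Lambda|_J$. The identity matrix acts on $T$ by a scalar, so we may use $\mathfrak{gl}_n$ in place of $\mathfrak{sl}_n$. By Lemma 2, $V(\Lambda)_{\Lambda-\beta}$ is isomorphic to the weight space $W$ of weight $(k^\ell,1^m)$ in $U(\mathfrak{gl}_n)v$.

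### Step 2. One vector for each permutation

For $s<i\le m$ and $y\in B$, let $X_i(y)\in\mathfrak{gl}_n$ send $a_i$ to $y$ and kill the other basis vectors. These matrices span an abelian subalgebra $\mathfrak u$. Define a multilinear map $F:B^m\to T$ by
$$
F(y_1,\dots,y_m)=X_{s+1}(y_{s+1})\cdots X_m(y_m)\cdot\big((\omega\wedge y_1\wedge\dots\wedge y_s)\otimes\omega^{\otimes k}\big),
$$
and for $\pi\in S_m$ put
$$
v_\pi=F(b_{\pi(1)},\dots,b_{\pi(m)}).
$$

*The vectors $v_\pi$ span $W$.* To see this, write $\mathfrak{gl}_n=\mathfrak u\oplus\mathfrak p$, where $\mathfrak p$ is the stabilizer of $A$. Since $\mathfrak p$ acts on $\omega$ by scalars and $\omega\wedge A=0$, it preserves
$$
N=\big(\omega\wedge{\textstyle\bigwedge}^sB\big)\otimes\omega^{\otimes k}.
$$
Its subalgebra $\mathfrak{gl}(B)$ already generates $N$ from $v$. By PBW, $U(\mathfrak{gl}_n)v=U(\mathfrak u)N$.

Hence $U(\mathfrak{gl}_n)v$ is spanned by the weight vectors obtained by applying monomials in the $X_i(b_j)$ to the vectors $(\omega\wedge b_{j_1}\wedge\dots\wedge b_{j_s})\otimes\omega^{\otimes k}$. The latter contain each $a_i$ exactly $k+1$ times, and $X_i(b_j)$ trades one $a_i$ for one $b_j$. So the weight is $(k^\ell,1^m)$ precisely when each $X_i$ is used once and each $b_j$ appears once in total. These are the vectors $v_\pi$.

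We now expand $F$. A **colouring** is a map $c:[m]\to[k+1]$ with $c(i)=1$ for all $i\le s$. Let $t_c(y_1,\dots,y_m)$ be obtained from $(\omega\wedge y_1\wedge\dots\wedge y_s)\otimes\omega^{\otimes k}$ by replacing, for each $i>s$, the vector $a_i$ in tensor factor number $c(i)$ by $y_i$. Thus every $y_i$, including those with $i\le s$, lies in factor $c(i)$. The Leibniz rule gives
$$
F(y_1,\dots,y_m)=\sum_{\text{colourings }c}t_c(y_1,\dots,y_m).\tag{1}
$$

### Step 3. The vectors $v_\pi$ with $\pi$ good span $W$

By induction, it suffices to show that if $\pi$ is not good, then $v_\pi$ is a linear combination of vectors $v_\sigma$ with $\sigma<\pi$.

If $\pi(i)>\pi(i+1)$ for some $i<s$, exchange these two values. This gives $\sigma<\pi$ with $v_\pi=-v_\sigma$.

Otherwise $\pi$ is decreasing on a set $D$ of size $k+2$. Every colouring gives two elements of $D$ the same colour. So if the $y_i$ with $i\in D$ are all equal, every term of (1) has a repeated vector in one wedge product, and $F(y_1,\dots,y_m)=0$. Apply this, for arbitrary scalars $z_j$, with
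$$
y_i=\sum_{j\in D}z_jb_{\pi(j)}\quad(i\in D),\qquad y_i=b_{\pi(i)}\quad(i\notin D).
$$
Taking the coefficient of $\prod_{j\in D}z_j$ gives
$$
\sum_{\sigma\,:\ \sigma=\pi\text{ outside }D}v_\sigma=0.
$$
By (L), applied to the block $D$ and singletons, every $\sigma\ne\pi$ in this sum satisfies $\sigma<\pi$.

### Step 4. They are linearly independent

The tensor products of wedge monomials in the $a_i$ and $b_j$ form a basis of $T$. Each
$$
t_c(\sigma):=t_c(b_{\sigma(1)},\dots,b_{\sigma(m)})
$$
is, up to sign, one of these basis vectors. It determines $c$, because for $i>s$ the factor $c(i)$ is the only one lacking $a_i$. It also determines the sets $\sigma(c^{-1}(q))$, which list the $b_j$ in factor $q$. In particular, there is no cancellation in $v_\sigma=\sum_ct_c(\sigma)$.

Let $\pi$ be good. Define $c(i)$ to be the length of the longest decreasing subsequence of $\pi$ ending at position $i$. Goodness says exactly that $c$ is a colouring. If $i<j$ and $\pi(i)>\pi(j)$, then $c(j)>c(i)$, so $\pi$ is increasing on each colour class.

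The basis vector $\pm t_c(\pi)$ occurs in $v_\pi$. If it occurs in $v_\sigma$, then $\sigma$ and $\pi$ have the same image on each colour class, so $\sigma\ge\pi$ by (L).

In a nontrivial linear combination of the $v_\sigma$ with $\sigma$ good, let $\pi$ be the largest index with nonzero coefficient. Then the basis vector $\pm t_c(\pi)$ just constructed cannot cancel, so the combination is nonzero.

Thus $\{v_\pi:\pi\text{ good}\}$ is a basis of $W$, and Theorem 1 is proved. ∎

**Remark 3.** The weight $\Lambda-\beta$ is dominant and maximal. It is a weight because the identity permutation is good. It is dominant because its restriction to $J$ is dominant and $\langle\beta,\alpha_i^\vee\rangle\le0$ for $i\notin J$. Finally, $\Lambda-\beta+\delta$ is not a weight, because $\beta-\delta$ has a negative coefficient at every node outside $J$.

The statement in [TW] for the weights $\Lambda-\mu^p_{\ell,s}$ follows from Theorem 1 by the diagram automorphism $i\mapsto-i$.

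## Appendix. The twisted types

The same method proves the companion theorem of [TW]. Nothing here is needed for Theorem 1. Nodes are numbered $0,\dots,r$ as in [Kac] and [TW], and $D_2^{(2)}$ means $A_1^{(1)}$.

**Theorem 4** ([TW, Theorem 1.7]). *In type $A^{(2)}_{2r}$ or $D^{(2)}_{r+1}$, let $d\ge2$ and $1\le\ell\le r$. Then*
$$
\gamma=d\Lambda_0-\ell\alpha_0-(\ell-1)\alpha_1-\dots-\alpha_{\ell-1}
$$
*is a dominant maximal weight of $V(d\Lambda_0)$. Its multiplicity is the number of involutions in $S_\ell$ with no decreasing subsequence of length $d+1$.*

*Proof.* We construct a basis indexed by the involutions with no *increasing* subsequence of length $d+1$. This suffices by the following classical fact, which is our only use of tableaux. The Robinson–Schensted correspondence is a bijection from involutions to standard tableaux, under which the lengths of the longest increasing and decreasing subsequences become the lengths of the first row and first column [F, §§3–4]. Transposing tableaux shows that the two counts agree.

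*The model.* The nodes $J=\{0,\dots,\ell-1\}$ give $\mathfrak g_J=\mathfrak{so}_{2\ell+1}$, with $\alpha_0=\varepsilon_1$ and $\alpha_i=\varepsilon_{i+1}-\varepsilon_i$ for $1\le i<\ell$. Thus $d\Lambda_0-\gamma=\varepsilon_1+\dots+\varepsilon_\ell$.

Let $\Theta$ have basis $\theta_1,\dots,\theta_\ell$. The spin representation realizes $\mathfrak{so}_{2\ell+1}$ as the Lie algebra of operators on $\bigwedge\Theta$ generated by left multiplications by the $\theta_i$ and the corresponding contractions. Its highest weight vector is $1$, of weight $\Lambda_0|_J=\frac12\sum_i\varepsilon_i$. We apply Lemma 2 to $v=1^{\otimes d}\in(\bigwedge\Theta)^{\otimes d}$.

For $y,z\in\Theta$, let $x(y)$ and $x(y,z)$ be the elements of $\mathfrak{so}_{2\ell+1}$ given by left multiplication by $y$ and by $y\wedge z$. Then $x(\theta_i)$ has weight $-\varepsilon_i$, and $x(\theta_i,\theta_j)$ has weight $-\varepsilon_i-\varepsilon_j$. These elements span a subalgebra in which the $x(y,z)$ are central. The complementary parabolic subalgebra preserves $\mathbb Cv$.

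For an involution $\pi\in S_\ell$, put
$$
G_\pi(y_1,\dots,y_\ell)=\prod_{i<\pi(i)}x(y_i,y_{\pi(i)})\cdot\operatorname{Sym}\Big(\prod_{i=\pi(i)}x(y_i)\Big)\cdot v,
$$
where $\operatorname{Sym}$ averages over all orders of the factors. By PBW, the vectors $u_\pi=G_\pi(\theta_1,\dots,\theta_\ell)$ span the weight space. The Leibniz rule gives
$$
G_\pi(y_1,\dots,y_\ell)=\sum_c\pm\bigotimes_{q=1}^d\ \bigwedge_{c(i)=q}y_i.\tag{2}
$$
The sum is over the maps $c:[\ell]\to[d]$ that satisfy $c\circ\pi=c$ and are injective on the fixed points of $\pi$. The second condition arises because averaging kills any term with two fixed points in the same tensor factor. When $y_i=\theta_i$, distinct maps $c$ give distinct basis tensors.

*Independence.* Suppose $\pi$ has no increasing subsequence of length $d+1$. Let $c(i)\in[d]$ be the length of its longest increasing subsequence ending at position $i$. Since $\pi=\pi^{-1}$, we have $c\circ\pi=c$. Also $\pi$ is decreasing on each colour class, so each class contains at most one fixed point. Hence the basis tensor of $c$ occurs in $u_\pi$. If it occurs in $u_\sigma$, then $\sigma$ preserves each class, so $\sigma\le\pi$ by (L). Independence follows as in Step 4, with the order reversed.

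*Spanning.* Suppose $\pi$ is increasing on positions $h_0<\dots<h_d$. Put
$$
i_t=\min(h_t,\pi(h_t)),\qquad j_t=\max(h_t,\pi(h_t)).
$$
Both sequences are strictly increasing, so the sets $\{i_t,j_t\}$ are distinct orbits of $\pi$. By (2), $G_\pi$ vanishes whenever $d+1$ of its arguments coincide. As in Step 3, this gives
$$
\sum_\tau G_\pi(\theta_{\tau(1)},\dots,\theta_{\tau(\ell)})=0,
$$
where $\tau$ runs over the permutations of $\{j_0,\dots,j_d\}$, extended by the identity. The term indexed by $\tau$ is $\pm u_\sigma$, where $\sigma=\tau\pi\tau^{-1}$. Note that $\tau$ fixes $i_t$ whenever $i_t<j_t$.

If $\sigma=\pi$, then $\tau$ also fixes $j_t$ whenever $i_t<j_t$. So $\tau$ moves only fixed points of $\pi$, and the term is $+u_\pi$.

If $\sigma\ne\pi$, we claim that $\sigma>\pi$. Let $a$ be the first position where they differ. Both are involutions, so $\pi(a)\ge a$ and $\sigma(a)\ge a$. They agree outside the orbits $\{i_t,j_t\}$, so $a=i_t$ for some $t$.

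* If $i_t=j_t$, then $\sigma(a)>a=\pi(a)$.
* If $i_t<j_t$, then $\sigma(a)=\tau(j_t)=j_{t'}$ for some $t'\ne t$. For $t'<t$ the value $j_{t'}=\pi(i_{t'})=\sigma(i_{t'})$ is already taken. So $t'>t$, and again $\sigma(a)>\pi(a)$.

Thus a positive multiple of $u_\pi$ is a combination of vectors $u_\sigma$ with $\sigma>\pi$. Spanning follows by downward induction.

The multiplicity is positive, and $\gamma|_J=(\frac d2-1)\sum_i\varepsilon_i$ is dominant. So $\gamma$ is dominant and maximal by the argument of Remark 3. ∎
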